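\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\title[Dual Calabi--Yau threefolds]{A short proof of the Kapustka--Rampazzo theorem on dual Calabi--Yau threefolds}
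\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth hyperplane section of the flag variety $F(2,3,5)$ determines two Calabi--Yau threefolds. Kapustka and Rampazzo showed that they are the phases of a gauged linear sigma model, that they are derived, $\LL$-, deformation and Hodge equivalent, and that in general they are not birational. We give a short proof which can be checked by hand.
\end{abstract}
\maketitle

\section{Introduction}

\noindent The birational Torelli problem asks whether two Calabi--Yau threefolds in one deformation family must be birational if their polarized Hodge structures on $H^3$ agree. Ottem and Rennemo \cite{OR} and Borisov, C\u{a}ld\u{a}raru and Perry \cite{BCP} answered it in the negative, using intersections of two translates of $G(2,5)$ in $\PP^9$. Kapustka and Rampazzo \cite{KR} then found counterexamples on the boundary of that family, and realized them as the two phases of a gauged linear sigma model (GLSM).

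Their construction is summarized by the diagram
\[
\begin{tikzcd}[row sep=small]
 & & M\subset F\arrow{ld}[swap]{p}\arrow{rd}{q} & & \\
X\arrow[hookrightarrow]{r} & G & & G' & Y\arrow[hook']{l}
\end{tikzcd}
\]
in which:
\begin{itemize}
\item $V$ is a complex vector space of dimension five, $G=G(2,V)$ and $G'=G(3,V)$;
\item $F=F(2,3,V)$, with line bundles $\cO(a,b)=p^*\cO(a)\otimes q^*\cO(b)$ and $L=\cO(1,1)$;
\item $M$ is the divisor of a nonzero section $s\in H^0(F,L)$;
\item $X$ and $Y$ are the zero loci of the sections $p_*s$ of $p_*L$ and $q_*s$ of $q_*L$.
\end{itemize}
The threefolds $X$ and $Y$ are called \emph{dual}. We reprove the main result of \cite{KR} in the following form.

\begin{thm}\label{main}
Assume that $M$ is smooth. Then $X$ and $Y$ are smooth Calabi--Yau threefolds, and:
\begin{enumerate}
\item they are deformation equivalent;
\item for general $s$ they are not birational;
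\item $([X]-[Y])\LL^2=0$ in the Grothendieck ring of varieties, where $\LL=[\mathbb A^1]$;
\item $D^b(X)\simeq D^b(Y)$, and $H^3(X,\ZZ)\cong H^3(Y,\ZZ)$ as polarized Hodge structures;
\item they are the two phases of a GLSM with gauge group $GL(3)$.
\end{enumerate}
\end{thm}

Most of the work in the existing proofs goes into (2) and (4). In \cite{KR} the derived equivalence comes from a long sequence of mutations of twenty bundles on $M$, in the manner of Kuznetsov \cite{KuzG2}. Morimura \cite{Mor} transferred this sequence to the associated ninefold flop, and Rampazzo and Zhang \cite{RZ} extended the method to families. A second proof, by Donovan, Hara, Kapustka and Rampazzo \cite{DHKR}, constructs tilting bundles on the flop, with computations supported by scripts, and descends to $X$ and $Y$ through matrix factorizations.

We also work on $M$, but we never have to compute the mutation of one bundle through another. Starting from either Grassmannian, we apply Serre duality twice and exchange two orthogonal blocks once. The two resulting collections generate the same category, as one reads off from the tautological flag. The idea of looking for one set of bundles adapted to both sides comes from window categories \cite{Segal,DHKR}. We have not compared our equivalence with the earlier ones, and do not claim that the functor is new.

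The proof of (2) has two steps. The first shows that a birational map $X\dashrightarrow Y$ comes from an outer automorphism of $F$ preserving $M$. Here we keep the normal bundle argument of \cite{BCP,KR}, and shorten it by using global generation in place of the stability computation. The second step excludes such automorphisms. It is done in \cite{KR} with Macaulay2, where an alternative by Kleiman transversality is also sketched, and in \cite{Ram} by invariant theory and plethysm, following \cite{OR}. We observe that it suffices to exclude involutions. A parameter count of the classical kind \cite{MM} then reduces the step to the inequality $14+54<74$.

Section \ref{sec:pair} sets up the pair and proves (1). Sections \ref{sec:bir}, \ref{sec:L}, \ref{sec:der} and \ref{sec:glsm} prove (2), (3), (4) and (5) in turn. No result of \cite{KR} is used. Apart from textbook material we quote three general results, all of which \cite{KR} uses too: Kuznetsov's exceptional collection on $G(2,5)$, Orlov's decomposition for a divisor in a projective bundle, and the derived invariance of $H^3$. Each is stated where it is needed.

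\section{The dual pair}\label{sec:pair}

\noindent Let $\cU$ and $\cQ$ be the tautological subbundle and quotient bundle on $G$, and $\cW$ the tautological subbundle on $G'$. We identify $G'$ with $G(2,V^\vee)$, whose tautological bundles are $\cU'=\cW^\perp$ and $\cQ'=\cW^\vee$. Then $F$ consists of the pairs $(U,U')$ with $\langle U,U'\rangle=0$. This description is symmetric, so every statement about $G$ and $X$ has a counterpart for $G'$ and $Y$, whose objects we mark with a prime. We omit pullbacks to $F$ and $M$ from the notation.

The map $p$ is the bundle of lines in $\cQ$, with tautological line bundle $\cW/\cU\cong\cO(1,-1)$. Hence
\[
\cN:=Rp_*L=\cQ^\vee(2),\qquad \det\cN=\cO(5)=\omega_G^{-1},\qquad \omega_F=L^{-3},\qquad \omega_M=L^{-2}.
\]
An isomorphism $\beta\colon V\to V^\vee$, with transpose $\beta^t$, defines an automorphism
\[
\gamma_\beta(U,U')=\big((\beta^t)^{-1}U',\ \beta U\big)
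\]
of $F$ which preserves $L$ and satisfies $q\circ\gamma_\beta=\beta\circ p$. We call these automorphisms \emph{outer}. Together with $PGL(V)$ they form a linear algebraic group $\Gamma$ with two components.

If $\sigma_1,\sigma_2,\sigma_3$ are the components of $p_*s$ in a local frame, then $M$ has equation $\sum t_i\sigma_i=0$, with $[t]\in\PP^2$. Its singular points are the solutions of
\begin{equation}\label{crit}
\sigma_1=\sigma_2=\sigma_3=0,\qquad \textstyle\sum t_i\,d\sigma_i=0.
\end{equation}
So $M$ is smooth if and only if $p_*s$ is transverse to the zero section, and the same holds for $q_*s$. By Bertini's theorem this is the case for general $s$. \emph{From now on $M$ is smooth.}

A fiber of $p$ is contained in $M$ if it lies over $X$, and meets $M$ in a line otherwise. Thus
\begin{equation}\label{affine}
p\colon F\setminus M\longrightarrow G\setminus X\quad\text{is a Zariski locally trivial $\mathbb A^2$-bundle.}
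\end{equation}
We recall how this gives Sommese's Lefschetz theorem for $X$ (see \cite[\S7.1]{Laz}).

\begin{lemm}\label{topology}
The variety $X$ is a Calabi--Yau threefold: it is smooth and connected, $\omega_X\cong\cO_X$ and $H^1(\cO_X)=H^2(\cO_X)=0$. Moreover $\operatorname{Pic}X=\ZZ\cdot\cO_X(1)$ and $H^3(X,\ZZ)$ is torsion free.
\end{lemm}
\begin{proof}
Since $F\setminus M$ is smooth and affine of dimension $8$, the Andreotti--Frankel theorem and \eqref{affine} give $H_i(G,X;\ZZ)\cong H^{12-i}(G\setminus X,\ZZ)=0$ for $i\le3$. So $H_i(X,\ZZ)\cong H_i(G,\ZZ)$ for $i\le2$. The claims follow from universal coefficients, the Hodge decomposition, the exponential sequence and adjunction.
\end{proof}

\begin{prop}\label{deformation}
The threefolds $X$ and $Y$ are deformation equivalent.
\end{prop}
\begin{proof}
The sections with smooth divisor form a Zariski open, hence connected, subset of $H^0(F,L)$. Over it the zero loci in $G$ form a smooth projective family. Its fiber at $s$ is $X$, and its fiber at $\gamma_\beta^*s$ is $\beta^{-1}(Y)\cong Y$.
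\end{proof}

To keep track of cohomology, we number the following bundles on $G$:
\[
E_{2i}=\cO(i),\qquad E_{2i+1}=\cU^\vee(i)=\cU(i+1)\qquad(i\in\ZZ).
\]
By \cite[Theorem 4.1]{KuzLines}, $(E_0,\dots,E_9)$ is a full exceptional collection. Since $E_{n-10}=E_n\otimes\omega_G$, so are any ten consecutive $E_n$. In particular
\begin{equation}\label{rule}
\Ext_G^\bullet(E_m,E_n)=0\qquad\text{for }0<m-n<10.
\end{equation}
The tautological sequences become
\begin{equation}\label{taut}
\begin{gathered}
0\to E_{2i-1}\to V\otimes E_{2i}\to\cQ(i)\to0,\\
0\to\cQ^\vee(i)\to V^\vee\otimes E_{2i}\to E_{2i+1}\to0.
\end{gathered}
\end{equation}

\section{Non birationality of a general pair}\label{sec:bir}

\noindent We first show that $X$ remembers both $G$ and $M$, and then count symmetries.

\begin{lemm}\label{sections}
\begin{enumerate}
\item[(a)] We have $H^0(X,\cO(1))=\wedge^2V^\vee$, $H^0(X,\cQ)=V$ and $H^0(X,\cQ^\vee)=0$.
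\item[(b)] The only divisor in $|L|$ containing $p^{-1}(X)$ is $M$.
\end{enumerate}
\end{lemm}
\begin{proof}
We use the Koszul resolution $0\to\wedge^3\cN^\vee\to\wedge^2\cN^\vee\to\cN^\vee\to\mathcal I_X\to0$. By \eqref{taut},
\[
\cN\in\langle E_4,E_5\rangle,\qquad \wedge^2\cN=\cQ(3)\in\langle E_5,E_6\rangle,\qquad \wedge^3\cN=E_{10}.
\]

(a) Let $P$ be one of $\cU^\vee=E_1$, $\cO(1)=E_2$ and $\cQ\in\langle E_{-1},E_0\rangle$. Then $\Ext^\bullet(\wedge^k\cN,P)=0$ for $k=1,2,3$. This follows from \eqref{rule} except for $\Ext^\bullet(E_{10},\cQ)$, which is Serre dual to $H^\bullet(G,\cQ^\vee)=0$. Hence $H^0(X,P)=H^0(G,P)$. Finally, $H^0(X,\cQ^\vee)$ is the kernel of the isomorphism $V^\vee\to H^0(X,\cU^\vee)$.

(b) By \eqref{rule} we have $\Ext^\bullet(\wedge^3\cN,\cN)=\Ext^\bullet(E_6,\cN)=0$. Then \eqref{taut} gives
\[
\Ext^1(\wedge^2\cN,\cN)=\Hom(E_5,\cN)\subset V^\vee\otimes\Hom(E_5,E_4)=0.
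\]
So $\CC=\Hom(\cN,\cN)$ surjects onto $H^0(\mathcal I_X\otimes\cN)$, which is the space of sections of $L$ vanishing on $p^{-1}(X)$.
\end{proof}

\begin{lemm}\label{quotients}
Every nonzero torsion free quotient $\mathcal F$ of $\cQ|_X$ has $c_1(\mathcal F)\ge1$ in $\operatorname{Pic}X=\ZZ$.
\end{lemm}
\begin{proof}
As $\mathcal F$ is globally generated, there is an injection $\cO_X^{\oplus r}\to\mathcal F$ with torsion cokernel. If $c_1(\mathcal F)\le0$, the cokernel is supported in codimension at least two. Then $\cO_X^{\oplus r}\cong\mathcal F^\vee\subset\cQ^\vee|_X$, contrary to Lemma \ref{sections}(a).
\end{proof}

\begin{prop}\label{lift}
If $X$ and $Y$ are birational, then an outer automorphism of $F$ preserves $M$.
\end{prop}
\begin{proof}
Since the canonical bundles are trivial, a birational map $\phi\colon X\dashrightarrow Y$ is an isomorphism in codimension one. It therefore identifies the effective generators $\cO(1)$ of the Picard groups, and their spaces of sections. By Lemma \ref{sections}(a), $\phi$ is the restriction of a linear isomorphism of the ambient spaces $\PP^9$.

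The normal bundle of $X$ in $G$ is $\cN|_X$, and that of $G$ in $\PP^9$ is $(\wedge^2\cQ)(1)\cong\cN$. So $N^\vee_{X/\PP^9}(2)$ is an extension of $\cQ|_X$ by itself. For the same reason it is an extension of $\phi^*\cQ'$ by itself. The subbundle $\cQ|_X$ either maps nontrivially to the quotient $\phi^*\cQ'$ or lies in the subbundle $\phi^*\cQ'$. In both cases we get a nonzero map
\[
\alpha\colon\cQ|_X\longrightarrow\phi^*\cQ'.
\]
If $\alpha$ had generic rank one or two, Lemma \ref{quotients} for $X$ and for $Y$ would give
\[
1=c_1(\phi^*\cQ')\ \ge\ c_1(\operatorname{im}\alpha)+c_1(\operatorname{coker}\alpha/\text{torsion})\ \ge\ 2.
\]
Hence $\det\alpha$ is a nonzero section of $\cO_X$, and $\alpha$ is an isomorphism.

On global sections, $\alpha$ induces an isomorphism $\beta\colon V\to V^\vee$. Comparing the kernels of evaluation at $x\in X$, we find $\beta(\cU_x)=\cU'_{\phi(x)}$. Thus $\gamma_\beta$ maps $p^{-1}(X)$ onto $q^{-1}(Y)\subset M$, and Lemma \ref{sections}(b) gives $\gamma_\beta^{-1}(M)=M$.
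\end{proof}

By the Borel--Weil theorem, $H^0(F,L)$ is the irreducible $SL(V)$-module of highest weight $(2,2,1,0,0)$, which has dimension $75$. Being irreducible, it is a quotient of the $100$-dimensional space of bilinear forms on $\wedge^2V\times\wedge^2V^\vee$.

\begin{lemm}\label{count}
The divisors in $|L|=\PP^{74}$ which are preserved by an outer automorphism lie in a closed subset of dimension at most $68$.
\end{lemm}
\begin{proof}
The stabilizer in $\Gamma$ of such a divisor contains an involution. Indeed, it contains the semisimple part of an outer element, which is again outer. The closed subgroup generated by this semisimple part is the product of a torus and a finite group. It surjects onto $\Gamma/PGL(V)=\ZZ/2$, so the finite factor has even order.

The involutions in $\Gamma$ are of two kinds.
\begin{itemize}
\item An involution in $PGL(V)$ is given by a splitting of $V$ into eigenspaces of dimensions $4,1$ or $3,2$. It depends on $8$ or $12$ parameters. In both cases the eigenspaces in $\wedge^2V$ have dimensions $6$ and $4$, so those in the space of bilinear forms have dimensions $52$ and $48$.
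\item The square of $\gamma_\beta$ is $(\beta^t)^{-1}\beta\in PGL(V)$. It is trivial only if $\beta^t=\pm\beta$, and the sign is $+$ because $\dim V$ is odd. So an outer involution depends on $14$ parameters. If we identify $\wedge^2V$ with $\wedge^2V^\vee$ by $\wedge^2\beta$, it acts on bilinear forms by transposition, with eigenspaces of dimensions $55$ and $45$.
\end{itemize}
The eigenspaces in the quotient $H^0(F,L)$ are no larger. Hence each involution has a fixed locus of dimension at most $54$ in $|L|$, and the union of these loci has dimension at most $14+54=68$.
\end{proof}

Proposition \ref{lift} and Lemma \ref{count} together give:

\begin{thm}\label{nonbirational}
If $M$ is smooth and lies outside a closed subset of codimension at least six in $|L|$, then $X$ and $Y$ are not birational.
\end{thm}

\section{The relation in the Grothendieck ring}\label{sec:L}

\noindent This is the argument of \cite{IMOU,KR}, applied to the complement of $M$.

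\begin{thm}\label{Lequivalence}
We have $([X]-[Y])\LL^2=0$.
\end{thm}
\begin{proof}
By \eqref{affine}, $([G]-[X])\LL^2=[F\setminus M]=([G']-[Y])\LL^2$, and $G\cong G'$.
\end{proof}

\section{Derived and Hodge equivalence}\label{sec:der}

\noindent Let $\mathcal E$ be a bundle of rank $r\ge2$ on a smooth variety $S$, and $Z$ the zero locus of a regular section. The section defines a divisor $H\in|\cO(1)|$ in $\operatorname{Proj}\Sym\mathcal E$. Orlov's theorem \cite[Proposition 2.10]{Orlov} says that pullback embeds $D^b(S)$ in $D^b(H)$, and that there is a semiorthogonal decomposition
\[
D^b(H)=\langle\mathcal K,\ D^b(S),\ D^b(S)\otimes\cO(1),\ \dots,\ D^b(S)\otimes\cO(r-2)\rangle,\qquad\mathcal K\simeq D^b(Z).
\]
In our case it shows that, for every $a\in\ZZ$, the collection
\begin{equation}\label{start}
(E_a,\dots,E_{a+9},\ E_a\otimes L,\dots,E_{a+9}\otimes L)
\end{equation}
on $M$ is exceptional, with right orthogonal equivalent to $D^b(X)$. Here the right orthogonal $\mathcal P^\perp$ of a collection $\mathcal P$ consists of the objects $K$ with $\Ext^\bullet(\mathcal P,K)=0$. The left orthogonal ${}^\perp\mathcal P$ is defined by $\Ext^\bullet(K,\mathcal P)=0$. We write $\mathcal PL^k$ for the collection $\mathcal P$ twisted by $L^k$.

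We will rearrange \eqref{start} using one standard fact and one vanishing.

\begin{lemm}\label{rotate}
A collection $(\mathcal P,\mathcal R)$ on $M$, divided into two blocks, is exceptional if and only if $(\mathcal R,\mathcal PL^2)$ is. In that case their right orthogonals are equivalent.
\end{lemm}
\begin{proof}
Since $\omega_M=L^{-2}$, Serre duality gives $(\mathcal PL^2)^\perp={}^\perp\mathcal P$. This proves the first claim. It also shows that the two categories in question are the right and the left orthogonal of $\mathcal P$ inside $\mathcal R^\perp$. Both are equivalent to the quotient $\mathcal R^\perp/\langle\mathcal P\rangle$.
\end{proof}

\begin{lemm}\label{vanishing}
If $n\in\{-5,-4\}$ and $2\le m\le n+9$, then $\Ext^\bullet_M(E_m,E_n\otimes L)=0$.
\end{lemm}
\begin{proof}
By the sequence $0\to\cO_F\to L\to L|_M\to0$ and \eqref{rule}, this group equals $\Ext_G^\bullet(E_m,E_n\otimes\cN)$. That is,
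\[
\Ext_G^\bullet(E_m,\cQ^\vee)\quad\text{if }n=-4,\qquad\quad\Ext_G^\bullet(E_m\otimes\cU^\vee,\cQ^\vee)\quad\text{if }n=-5.
\]
Since $\cQ^\vee\in\langle E_0,E_1\rangle$, we have $\Ext^\bullet_G(E_k,\cQ^\vee)=0$ for $2\le k\le9$. This settles $n=-4$. For $n=-5$ we have
\[
E_2\otimes\cU^\vee=E_3,\qquad E_3\otimes\cU^\vee=E_4\oplus(\Sym^2\cU^\vee)(1),\qquad E_4\otimes\cU^\vee=E_5,
\]
so only the cohomology of $(\Sym^2\cU)(-1)\otimes\cQ^\vee$ remains. This bundle has weight $(-1,-3;1,0,0)$ with respect to $(\cU^\vee;\cQ^\vee)$. Adding $(4,3,2,1,0)$ gives $(3,0,3,1,0)$, which has a repeated entry. So the bundle is acyclic by Bott's theorem \cite[\S4.1]{Weyman}.
\end{proof}

Define bundles on $M$ by
\[
T_n=\begin{cases}E_n\otimes L& n=-5,-4,\\ E_n&-3\le n\le1,\\ E_n\otimes L^{-1}&2\le n\le5,\end{cases}
\]
and let $\mathcal T_a=\{T_a,\dots,T_{a+9}\}$ for $a\in\{-5,-4\}$. The same recipe applied to $G'$ defines $T'_n$ and $\mathcal T'_a$.

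\begin{prop}\label{moves}
For $a\in\{-5,-4\}$ we have $D^b(X)\simeq(\mathcal T_a\cup\mathcal T_aL)^\perp$.
\end{prop}
\begin{proof}
Put $\cA=(E_a,\dots,E_{-4})$, $\cB=(E_{-3},\dots,E_1)$ and $\cC=(E_2,\dots,E_{a+9})$, so that $\mathcal T_a=\cA L\cup\cB\cup\cC L^{-1}$. Starting from \eqref{start}, we make three moves:
\begin{align*}
&(\cA,\ \cB,\ \cC,\ \cA L,\ \cB L,\ \cC L)\\
\rightsquigarrow\quad&(\cC L^{-1},\ \cA,\ \cB,\ \cC,\ \cA L,\ \cB L)&&\text{by Lemma \ref{rotate},}\\
\rightsquigarrow\quad&(\cA,\ \cC L^{-1},\ \cB,\ \cC,\ \cA L,\ \cB L)&&\text{by Lemma \ref{vanishing},}\\
\rightsquigarrow\quad&(\cC L^{-1},\ \cB,\ \cC,\ \cA L,\ \cB L,\ \cA L^2)&&\text{by Lemma \ref{rotate}.}
\end{align*}
Each move keeps the collection exceptional and preserves its right orthogonal up to equivalence. The last collection consists of $\mathcal T_a$ and $\mathcal T_aL$.
\end{proof}

\begin{prop}\label{same}
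The sets $\mathcal T_{-5}$ and $\mathcal T'_{-4}$ generate the same triangulated subcategory of $D^b(M)$.
\end{prop}
\begin{proof}
We pair $T_n$ with $T'_{-n}$, for $-5\le n\le4$. For $n=-4,-2,0,2,4$ the two bundles coincide, and are respectively
\begin{equation}\label{lines}
\cO(-1,1),\quad\cO(-1,0),\quad\cO,\quad\cO(0,-1),\quad\cO(1,-1).
\end{equation}
For odd $n$ we use the flag $\cU\subset\cW\subset V\otimes\cO$. It gives two mutually dual complexes
\[
\cU\hookrightarrow V\otimes\cO\twoheadrightarrow\cU'^\vee,\qquad\qquad\cU'\hookrightarrow V^\vee\otimes\cO\twoheadrightarrow\cU^\vee,
\]
with middle cohomology $\cW/\cU=\cO(1,-1)$ and $\cO(-1,1)$ respectively. The bundles $T_n$ and $T'_{-n}$ are the two ends of a twist of the first complex if $n<0$, and of the second if $n>0$:
\[
\begin{array}{r|ll|ll}
n&T_n&T'_{-n}&\text{middle term}&\text{cohomology}\\ \hline
-5&\cU(-1,1)&\cU'^\vee(-1,1)&\cO(-1,1)^{\oplus5}&\cO\\
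-3&\cU(-1,0)&\cU'^\vee(-1,0)&\cO(-1,0)^{\oplus5}&\cO(0,-1)\\
-1&\cU&\cU'^\vee&\cO^{\oplus5}&\cO(1,-1)\\
1&\cU^\vee&\cU'&\cO^{\oplus5}&\cO(-1,1)\\
3&\cU^\vee(0,-1)&\cU'(0,-1)&\cO(0,-1)^{\oplus5}&\cO(-1,0)
\end{array}
\]
Every line bundle in the last two columns occurs in \eqref{lines}. So a triangulated subcategory containing \eqref{lines} contains $T_n$ if and only if it contains $T'_{-n}$.
\end{proof}

\begin{thm}\label{derived}
The threefolds $X$ and $Y$ are derived equivalent.
\end{thm}
\begin{proof}
By Proposition \ref{moves} for $X$ and for $Y$, and Proposition \ref{same},
\[
D^b(X)\simeq(\mathcal T_{-5}\cup\mathcal T_{-5}L)^\perp=(\mathcal T'_{-4}\cup\mathcal T'_{-4}L)^\perp\simeq D^b(Y).\qedhere
\]
\end{proof}

\begin{cor}\label{hodge}
The polarized Hodge structures $H^3(X,\ZZ)$ and $H^3(Y,\ZZ)$ are isomorphic.
\end{cor}
\begin{proof}
Derived equivalent smooth projective threefolds with $b_1=0$ have isomorphic polarized Hodge structures on $H^3(-,\ZZ)/\text{torsion}$. This is \cite[Proposition 2.1]{OR}, where the idea is credited to Addington. By Lemma \ref{topology} it applies here, and there is no torsion.
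\end{proof}

\section{The two phases of the GLSM}\label{sec:glsm}

\noindent A GLSM consists of a representation $R$ of a reductive group and an invariant function $w$ on $R$. Its \emph{phase} for a character is the corresponding GIT quotient of the critical locus of $w$. The model of \cite{KR} has gauge group $GL(3)$ and
\[
R=\Hom(\CC^3,V)\oplus(\CC^3)^\vee,\qquad g\cdot(B,\omega)=\big(Bg^{-1},\ (\det g)^2\,\omega g^{-1}\big).
\]
We treat both phases at once by dividing first by $SL(3)$. What remains is a $\CC^*$-action on the cone over a Grassmannian, of the kind used in \cite{BF} to construct flips.

Regard $(B,\omega)$ as a linear map $\CC^3\to V\oplus\CC e$. If $b_1,b_2,b_3$ are the columns of $B$, the Pl\"ucker vector of this map is $y+x\wedge e$, where
\[
x=\omega_1\,b_2\wedge b_3+\omega_2\,b_3\wedge b_1+\omega_3\,b_1\wedge b_2,\qquad y=b_1\wedge b_2\wedge b_3.
\]
An element $g$ multiplies $x$ by $\det g$ and $y$ by $(\det g)^{-1}$. If $x$ and $y$ are both nonzero, then $([x],[y])\in F$. Viewing $s$ as the restriction of a bilinear form on $\wedge^2V\times\wedge^3V$, we therefore obtain a well defined invariant function
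\[
w(B,\omega)=s(x,y).
\]
It is linear in $\omega$ and quintic in $B$, and up to a constant it is the superpotential of \cite{KR}.

\begin{thm}\label{phases}
The nontrivial characters of $GL(3)$ fall into two chambers, and the corresponding phases of $(R,w)$ are $X$ and $Y$.
\end{thm}
\begin{proof}
By the first fundamental theorem of invariant theory, the coordinates of $x$ and $y$ generate $\CC[R]^{SL(3)}$. They identify the quotient of $R$ by $SL(3)$ with the cone of decomposable vectors in $\wedge^3(V\oplus\CC e)$. So the semistable locus for $\det^k$ is $\{x\ne0\}$ or $\{y\ne0\}$, according to the sign of $k$. An element $g$ fixing a point of either locus has determinant one, and is then trivial because $(B,\omega)$ is injective. Both quotient maps are thus principal bundles, and we may compute the critical locus on the quotient.

If $x\neq0$, the vector $y+x\wedge e$ is decomposable exactly when $x\in\wedge^2U$ for some $U\in G$ and $y\in x\wedge V$. If $y\ne0$, it is decomposable exactly when $y\in\wedge^3W$ for some $W\in G'$ and $x\in\wedge^2W$. Hence $(x,y)\mapsto x\otimes y$ identifies the two quotients, over $G$ and $G'$ respectively, with the total spaces of
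\[
\det\cU\otimes(\det\cU\otimes\cQ)=\cN^\vee\qquad\text{and}\qquad\wedge^2\cW\otimes\det\cW=\cN'^\vee.
\]
On these, $w$ is the fiberwise linear function given by $p_*s$ and $q_*s$. On the first it reads locally $\sum t_i\sigma_i$, with $t\in\CC^3$, so its critical locus is given by \eqref{crit}. The $d\sigma_i$ are independent along $X$, so this locus is $X$ inside the zero section. In the same way the second critical locus is $Y$.
\end{proof}

Lemma \ref{topology}, Proposition \ref{deformation}, Theorems \ref{nonbirational}, \ref{Lequivalence}, \ref{derived} and \ref{phases}, and Corollary \ref{hodge} together prove Theorem \ref{main}.

\end{document}
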